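\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title[Lattices acting on K\"ahler manifolds]{Bimeromorphic actions of higher rank lattices on K\"ahler manifolds via algebraic reduction}
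\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study groups of bimeromorphic transformations of a compact K\"ahler manifold $X$ through its algebraic reduction. We show that if a lattice in a simple Lie group of real rank $r\ge2$ acts on $X$ with infinite image and fixes every meromorphic function, then $\dim X-a(X)\ge 2r+2$. This bound is sharp. It follows that Zimmer's conjecture for bimeromorphic actions on compact K\"ahler manifolds reduces to the projective case, and that it holds for all non-cocompact lattices. We also reduce the Tits alternative for $\Bim(X)$ to the projective case, and prove it in every dimension when $a(X)\le2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Zimmer program predicts that large lattices cannot act on small manifolds. In this article, a \textbf{lattice of rank $r$} is a lattice in a connected linear real Lie group whose Lie algebra is simple of real rank $r$. We always assume $r\ge 2$. For the group $\Bim(X)$ of bimeromorphic transformations, the prediction takes the following form.

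\begin{conj}\label{conj}
Let $X$ be a compact K\"ahler manifold and let $\Gamma$ be a lattice of rank $r$. If there is a homomorphism $\Gamma\to\Bim(X)$ with infinite image, then $\dim X\ge r$.
\end{conj}

For holomorphic actions, this is a theorem of Cantat \cite{Can04}, and the actions in the first possible dimensions are classified by Cantat and Zeghib \cite{CZ12}. For surfaces, it follows from the work of D\'eserti \cite{Des06} and Cantat \cite{Can11}. Cantat and Xie \cite{CX18} prove it when $X$ is projective and $\Gamma$ is not cocompact.

The methods of \cite{Can04,CZ12} and of \cite{CX18} do not apply to bimeromorphic maps of a non-algebraic manifold. The first needs an action of $\Gamma$ on the cohomology ring. The second is $p$-adic, and it starts by defining $X$ and the generators of $\Gamma$ over a finitely generated ring.

We treat the non-algebraic part of the problem. Let $A$ be the algebraic reduction of $X$, that is, a projective manifold with the same field of meromorphic functions as $X$. Its dimension is the algebraic dimension $a(X)$. There is an exact sequence
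\[
1\longrightarrow \Bim(X/A)\longrightarrow \Bim(X)\longrightarrow \Bir(A),
\]
where $\Bim(X/A)$ is the group of transformations fixing every meromorphic function. Our main result says that, for this group, the true bound is more than twice the conjectured one.

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold with algebraic reduction $A$, and let $\Gamma$ be a lattice of rank $r$. If there is a homomorphism $\Gamma\to\Bim(X/A)$ with infinite image, then
\[
\dim X-a(X)\ge 2r+2.
\]
If equality holds, then a very general fiber of the algebraic reduction is bimeromorphic to the quotient of a complex torus by a finite group.
\end{thm}

The bound is attained for all values of $r$ and $a(X)$ (Example \ref{sharp}). In particular, $2r+2$ is the least dimension of a compact K\"ahler manifold of algebraic dimension zero on which some lattice of rank $r$ acts with infinite image.

By combining Theorem \ref{main} with \cite{CX18}, we remove the projectivity assumption from the theorem of Cantat and Xie.

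\begin{thm}\label{zimmer}
Let $X$ be a compact K\"ahler manifold, let $\Gamma$ be a lattice of rank $r$, and let $\Gamma\to\Bim(X)$ have infinite image.
\begin{enumerate}
\item If $\dim X-a(X)\le 2r+1$, then the induced homomorphism $\Gamma\to\Bir(A)$ has finite kernel.
\item If $\Gamma$ is not cocompact, then $\dim X\ge r$, and equality forces $X$ to be projective.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{conj} holds for every non-cocompact lattice. For cocompact lattices, part (1) reduces it to the case of projective manifolds, which we do not treat here.

Our method also describes the other subgroups of $\Bim(X/A)$. The following is a bimeromorphic analogue of the theorem of Fujiki and Lieberman on automorphism groups \cite{Fuj78,Lie78}.

\begin{thm}\label{structure}
Let $X$ be a compact K\"ahler manifold with algebraic reduction $A$. Every countable subgroup $K\subseteq\Bim(X/A)$ has normal subgroups $K_2\subseteq K_1\subseteq K$ such that:
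\begin{enumerate}
\item $K/K_1$ embeds in $\GL_b(\Z)$ for some $b$;
\item $K_1/K_2$ is virtually abelian;
\item $K_2$ embeds in a complex linear algebraic group of dimension at most $\dim X-a(X)$.
\end{enumerate}
\end{thm}

We say that a group satisfies the \textbf{Tits alternative} if each finitely generated subgroup is virtually solvable or contains a non-abelian free group. Cantat \cite{Can11} proves this for automorphism groups of compact K\"ahler manifolds, and for $\Bim(X)$ when $X$ is a compact K\"ahler surface. Oguiso \cite{Ogu06,Ogu08} proves it for $\Bim(X)$ when $X$ is hyperk\"ahler.

\begin{thm}\label{tits}
Let $X$ be a compact K\"ahler manifold with algebraic reduction $A$. If $\Bir(A)$ satisfies the Tits alternative, then so does $\Bim(X)$. In particular, $\Bim(X)$ satisfies the Tits alternative whenever $a(X)\le2$, and hence for every non-projective compact K\"ahler threefold.
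\end{thm}

We comment on the results that we use. Apart from classical theorems and the theory of singular varieties with trivial canonical class \cite{BGL22,BL22}, all four theorems depend on the existence of good minimal models for compact K\"ahler manifolds (Theorem \ref{mmp}). This is recent. We quote it from the preprint of Hu and Liu \cite{HL26}, which rests on preprints of OpenAI on abundance \cite{OAI26} and on logarithmic Iitaka subadditivity. We apply it only in dimension at most $\dim X-a(X)$. In dimension three it goes back to \cite{HP16,CHP16,DO24,DO26}.

The main difficulty in Theorem \ref{main} is that the fibers of the algebraic reduction can be projective. Lattices of rank $r$ do act on projective manifolds of dimension less than $2r+2$, for instance on $\PP^r$ and on $E^{r+1}$ for an elliptic curve $E$. So it is not enough to study the action on one fiber. We establish the following results.
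\begin{itemize}
\item If a Moishezon fibration adds no meromorphic functions to its base, then its fiberwise transformations commute with an algebraic group that has a dense orbit (Proposition \ref{commute}). This controls the rationally connected part of the fibers.
\item If the fibers of the algebraic reduction are not uniruled, then a group that moves points only along Moishezon subvarieties of the fibers is virtually solvable (Corollary \ref{orbits}). This controls the remaining algebraic directions.
\item A primitive symplectic variety that is not Moishezon has a virtually solvable group of bimeromorphic transformations (Proposition \ref{symplectic}).
\item If a lattice of rank $r$ acts on a torus of dimension at most $2r+1$, then the part of the torus that it moves is an abelian variety (Proposition \ref{torus}).
\end{itemize}
Section 6 combines these results to prove the four theorems.

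\section{Preliminaries}

\subsection{Fibrations and Algebraic Reduction}

A \textbf{variety} is a reduced and irreducible compact complex space in Fujiki's class $\mathcal C$, that is, one bimeromorphic to a compact K\"ahler manifold. This class is stable under taking subvarieties, meromorphic images, and irreducible components of cycle spaces \cite{Fuj82}. A \textbf{fibration} is a surjective holomorphic map between smooth varieties with connected fibers. We freely replace a variety by a bimeromorphic model, in order to make it smooth or K\"ahler, or to make a map holomorphic. A point is \textbf{very general} if it lies outside a countable union of proper analytic subsets.

For a dominant meromorphic map $f:X\dashrightarrow Z$, we put
\[
\Bim(X/Z)=\{\gamma\in\Bim(X): f\circ\gamma=f\}.
\]
We will use two elementary facts. If $Z'\to Z$ is the finite part of the Stein factorization of $f$, then $\Bim(X/Z')$ has finite index in $\Bim(X/Z)$. If $f$ is a fibration and $K\subseteq\Bim(X/Z)$ is countable, then restriction gives an injective homomorphism $K\to\Bim(X_z)$ for very general $z$.

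\begin{df}
A fibration $f:X\to Z$ is \textbf{$a$-trivial} if $f^*:\C(Z)\to\C(X)$ is an isomorphism of fields of meromorphic functions. It is \textbf{Moishezon} if some line bundle on $X$ is big on a general fiber.
\end{df}

An algebraic reduction is an $a$-trivial fibration with projective base. If an $a$-trivial fibration is a composition of two fibrations, then both are $a$-trivial. A fibration is Moishezon if and only if it is bimeromorphic over $Z$ to a projective morphism. A fibration with projective fibers need not be Moishezon, as non-algebraic elliptic surfaces show.

\begin{thm}[{\cite[Theorem 12.1]{Uen75}}]\label{ueno}
A very general fiber of an algebraic reduction has Kodaira dimension at most $0$.
\end{thm}

\subsection{Canonical Fibrations}

We collect the results of Campana and Fujiki that we need. A recent account of this theory is \cite{Cam26}. We write $q(F)=h^1(F,\mathcal O_F)$.

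\begin{thm}\label{canonical}
Let $f:X\to Z$ be a fibration.
\begin{enumerate}
\item \textup{(\cite{Cam81}, \cite[\S2]{Fuj83})} If a very general fiber $F$ is Moishezon and $q(F)=0$, then $f$ is Moishezon.
\item \textup{(Relative rational quotient; \cite{Cam04,GHS03})} After a modification, $f$ factors into fibrations $X\to R\to Z$ such that a general fiber of $X\to R$ is rationally connected and a very general fiber of $R\to Z$ is not uniruled. The action of $\Bim(X/Z)$ descends to $R$.
\item \textup{(Relative Albanese map; \cite{Cam85})} There are a variety $\mathcal A$ over $Z$ and a meromorphic map $\alpha:X\dashrightarrow\mathcal A$ over $Z$ with the following property. Over a dense Zariski open subset of $Z$, the map $\mathcal A\to Z$ is a smooth family of tori, and $\alpha$ is holomorphic and restricts to an Albanese map on each fiber.
\item \textup{(Algebraic coreduction; \cite{Cam81})} There is an almost holomorphic map $c:X\dashrightarrow C$ such that the fiber of $c$ through a very general point $x$ is Moishezon and contains every connected compact curve through $x$.
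\end{enumerate}
\end{thm}

A smooth rationally connected variety is Moishezon and has $q=0$. Hence, by (1), the fibration $X\to R$ in (2) is Moishezon.

\subsection{Minimal Models}

\begin{thm}[{\cite[Theorem 1.1]{HL26}}]\label{mmp}
Let $F$ be a compact K\"ahler manifold that is not uniruled. Then $F$ is bimeromorphic to a K\"ahler variety $M$ with terminal singularities such that $K_M$ is semiample and every reflexive sheaf of rank one on $M$ has an invertible reflexive power.
\end{thm}

If $\kappa(F)\le0$, then $K_M\sim_\Q0$, and the following decomposition theorem applies. A finite morphism is \textbf{quasi-\'etale} if it is \'etale in codimension one.

\begin{thm}[{\cite[Theorem A]{BGL22}}]\label{bb}
Let $M$ be a K\"ahler variety with terminal singularities and $K_M\sim_\Q0$. There is a quasi-\'etale cover
\[
\widetilde M=T\times\prod_iY_i\times\prod_jN_j\longrightarrow M,
\]
where $T$ is a torus and the other factors are K\"ahler varieties with canonical singularities. The algebra of reflexive holomorphic forms on $Y_i$ is generated by a symplectic form $\sigma_i$. The corresponding algebra on $N_j$ is generated by a nowhere vanishing form of degree $\dim N_j\ge3$.
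\end{thm}

A K\"ahler resolution of $N_j$ has no holomorphic $2$-forms, so $N_j$ is Moishezon. Each $Y_i$ is a \textbf{primitive symplectic variety}: a K\"ahler variety with rational singularities and $h^1(\mathcal O)=0$, whose reflexive $2$-forms are the multiples of one symplectic form.

\begin{thm}[{\cite[Theorem 1.2 and Sections 2, 3, 5]{BL22}}]\label{bbf}
Let $(Y,\sigma)$ be a primitive symplectic variety of dimension $2m$. Then $H^2(Y,\Q)$ is a pure Hodge structure with $H^{2,0}=\C\sigma$. The quadratic form
\[
q_Y(\beta)=\int_Y\beta^2(\sigma\bar\sigma)^{m-1}
\]
on $H^{1,1}(Y,\R)$ has signature $(1,h^{1,1}-1)$. If $q_Y(\beta)>0$ for some rational class $\beta$ of type $(1,1)$, then $Y$ is projective.
\end{thm}

Up to a positive factor, $q_Y$ is the restriction of the Beauville--Bogomolov--Fujiki form.

\subsection{Lattices}

A finite index subgroup of a lattice of rank $r$ is again such a lattice. By Selberg's lemma, it can be chosen torsion-free. The next statement collects theorems of Kazhdan and Margulis.

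\begin{thm}[{\cite[Chapters III, IV, VIII, IX]{Mar91}}]\label{margulis}
Let $\Gamma$ be a lattice of rank $r$.
\begin{enumerate}
\item $\Gamma$ has property \textup{(T)}.
\item Every normal subgroup of $\Gamma$ is finite or has finite index.
\item Let $\rho:\Gamma\to\GL_n(\C)$ be a representation, and let $\mathbf H$ be the identity component of the Zariski closure of its image. Then $\mathbf H$ is semisimple, and each of its simple factors has rank at least $r$.
\item If moreover $\rho(\Gamma)$ is an infinite subgroup of $\GL_n(\Z)$, then $\mathbf H(\R)$ has real rank at least $r$.
\end{enumerate}
\end{thm}

Property (T) passes to finite index subgroups, to quotients, and to extensions with finite kernel. A virtually solvable discrete group with property (T) is finite. An extension of a virtually solvable group by a virtually solvable group is virtually solvable. Finally, a complex simple Lie algebra of rank at least $r$ has dimension at least $r(r+2)$, and its nontrivial representations have dimension at least $r+1$.

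By Margulis' arithmeticity theorem, the result of Cantat and Xie can be stated as follows.

\begin{thm}[{\cite[Theorem B]{CX18}}]\label{cx}
If a non-cocompact lattice of rank $r$ embeds in $\Bir(A)$ for a complex projective variety $A$, then $\dim A\ge r$.
\end{thm}

\section{Moishezon Fibrations}

In this section, we show that the fiberwise transformations of an $a$-trivial Moishezon fibration lie in a small algebraic group. The fibers of such a fibration are almost homogeneous by a theorem of Fujiki \cite{Fuj83}; see \cite{MP14} for a model-theoretic treatment. We need the group with a dense orbit to commute with the given transformations. To achieve this, we record their graphs together with the fiber.

\begin{prop}\label{commute}
Let $f:X\to Z$ be an $a$-trivial Moishezon fibration, and let $K\subseteq\Bim(X/Z)$ be countable. For very general $z\in Z$, there are a projective model $F$ of $X_z$ and a linear algebraic group $G$ which acts on $F$ with a dense orbit and commutes with $K$. In particular:
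\begin{enumerate}
\item $X_z$ is unirational;
\item $K$ embeds in a linear algebraic group of dimension at most $\dim X-\dim Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1:} We construct a projective variety that parametrizes the embedded fibers together with finitely many graphs.

After modifying $Z$, we may replace $X$ by a possibly singular model contained in $\PP(\mathcal V)$, where $\mathcal V$ is a vector bundle of rank $n+1$ on $Z$. Put $L=\PGL_{n+1}(\C)$. Let $P^\circ\to Z$ be the principal $L$-bundle of isomorphisms $p:\PP(\mathcal V_z)\to\PP^n$. It is Zariski open in a projective bundle $P\to Z$.

Fix a finite subset $S\subseteq K$. For $p\in P^\circ$ over a general point $z$, consider the collection of cycles
\[
h_S(p)=\Bigl(p(X_z),\ \bigl((p\times p)(\operatorname{graph}\gamma|_{X_z})\bigr)_{\gamma\in S}\Bigr).
\]
These cycles are the general fibers over $P$ of compact analytic subsets of $P\times\PP^n$ and $P\times\PP^n\times\PP^n$. Hence $h_S$ is an $L$-equivariant meromorphic map from $P$ to a product of Chow varieties. Let $B$ be its image, and let $U$ be the image of
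\[
P\times_ZX\dashrightarrow B\times\PP^n,\qquad (p,x)\longmapsto\bigl(h_S(p),p(x)\bigr).
\]
By the theorems of Remmert and Chow, $B$ and $U$ are irreducible projective varieties. The group $L$ acts algebraically on both. For general $p$, the fiber of $U\to B$ over $h_S(p)$ is $p(X_z)$.

\textbf{Step 2:} We show that, for general $z$, the stabilizer $G_S\subseteq L$ of $h_S(p)$ has a dense orbit on $p(X_z)$.

Let $\varphi$ be an $L$-invariant rational function on $U$. Its pullback to $P\times_ZX$ is constant on the general fibers of the projection to $X$, since $L$ has a dense orbit in each of them. So it comes from a meromorphic function on $X$. As $f$ is $a$-trivial, it comes from $Z$. Therefore $\varphi$ is constant on the general fibers of $U\to B$.

By Rosenlicht's theorem \cite{Ros56}, finitely many invariant rational functions separate the orbits in a dense invariant open subset $U^\circ\subseteq U$. Hence, for general $b\in B$, the dense subset $U_b\cap U^\circ$ of $U_b$ lies in a single $L$-orbit. An element of $L$ that carries a point of $U_b$ into $U_b$ fixes $b$. This proves the claim.

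\textbf{Step 3:} We pass from $S$ to $K$.

There are countably many finite subsets $S$, so Step 2 holds for all of them at a very general $z$. Fix $p$ over $z$ and put $F=p(X_z)$. We have $G_{S\cup S'}=G_S\cap G_{S'}$. By the descending chain condition for algebraic subgroups, $G=\bigcap_SG_S$ is equal to one of the groups $G_S$. So it has a dense orbit $O\cong G/H$ in $F$. Since $F$ is irreducible, $O$ is also an orbit of the identity component of $G$. This gives (1).

The group $G$ preserves the graph of each $\gamma\in K$, so it commutes with $\gamma$. The domain of definition of $\gamma$ is then $G$-stable, and therefore contains $O$. Moreover, $\gamma(O)$ is a dense orbit, so it equals $O$. Thus $K$ embeds in the group of $G$-equivariant automorphisms of $G/H$, which is $N_G(H)/H$. This is a linear algebraic group of dimension at most $\dim G/H=\dim F$, which gives (2).
\end{proof}

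\section{Fibrations with Moishezon Fibers}

In this section, we consider $a$-trivial fibrations whose fibers are Moishezon but not uniruled. The basic example is a family of abelian varieties without multisections. We compare such a family with its family of translation groups, which turns out to be a Moishezon fibration.

\subsection{The Action on the Albanese Varieties}

\begin{lem}\label{translation}
Let $f:X\to Z$ be an $a$-trivial fibration whose very general fiber is Moishezon, and let $\gamma\in\Bim(X/Z)$. Then $\gamma$ acts by a translation on the Albanese variety of a very general fiber.
\end{lem}

\begin{proof}
Let $\alpha:X\dashrightarrow\mathcal A$ be the relative Albanese map, and let $Z^\circ$ be the open set in Theorem \ref{canonical}(3). We first recall how to compactify the family $\mathcal J^\circ\to Z^\circ$ of translation groups of the tori $\mathcal A_z$ (cf.\ \cite{Fuj83}).

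Send a translation to its graph, viewed as a point of the relative cycle space of $\mathcal A\times_Z\mathcal A\to Z$. A small deformation of such a graph is the graph of an automorphism acting trivially on homology, that is, of a translation. Also, $\mathcal J^\circ\to Z^\circ$ is proper. So these graphs form the part over $Z^\circ$ of one irreducible component of the relative cycle space. Normalizing and resolving this component, we obtain a fibration $\mathcal J\to Z$ that extends $\mathcal J^\circ$. The universal cycle shows that the difference map
\[
\mathcal A\times_Z\mathcal A\dashrightarrow\mathcal J,\qquad (x,y)\longmapsto y-x,
\]
is meromorphic. Exchanging the two factors gives a bimeromorphic involution of $\mathcal J$, which is $-1$ on each $\mathcal J_z$.

For very general $z$, the torus $\mathcal J_z$ is an abelian variety. A resolution of $\mathcal J_z/\{\pm1\}$ is then Moishezon and has $q=0$. By Theorem \ref{canonical}(1), a smooth model of $\mathcal J/\{\pm1\}$ carries a line bundle that is big on a general fiber over $Z$. Pull it back to a modification of $\mathcal J$, push it forward to $\mathcal J$, and take the double dual. We get a line bundle $\mathcal L$ on $\mathcal J$ that is big on a general fiber. A big line bundle on a torus is ample.

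Now consider the meromorphic map over $Z$
\[
\psi_\gamma:X\dashrightarrow\mathcal J,\qquad x\longmapsto\alpha(\gamma x)-\alpha(x).
\]
Let $X\dashrightarrow X_1\to\mathcal J$ be a smooth model of its Stein factorization. The fibration $X_1\to Z$ is $a$-trivial. It is also Moishezon, because $X_1$ is generically finite over its image and $\mathcal L$ is ample on a general fiber. By Proposition \ref{commute}, a very general fiber of $X_1\to Z$ is unirational. Its image in the torus $\mathcal J_z$ is therefore a point. Hence $\psi_\gamma$ is constant on $X_z$, as required.
\end{proof}

\begin{prop}\label{solvable}
Let $f:X\to Z$ be an $a$-trivial fibration whose very general fiber is Moishezon and not uniruled. Then every countable subgroup $K\subseteq\Bim(X/Z)$ is virtually solvable.
\end{prop}

\begin{proof}
We use induction on $d=\dim X-\dim Z$. If $d=0$, then $K$ is trivial. Assume $d>0$, and let $F$ be a very general fiber. If $q(F)=0$, then $f$ is Moishezon by Theorem \ref{canonical}(1), so $F$ is unirational by Proposition \ref{commute}. This contradicts the assumption. Hence $q(F)>0$.

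By Lemma \ref{translation}, $K$ acts on the Albanese variety of $F$ by translations. Thus the commutator subgroup $K'$ acts trivially on it. Since $F$ is very general, we get $\alpha\circ\gamma=\alpha$ for all $\gamma\in K'$.

Let $X\to X_2$ be a holomorphic model of the Stein factorization of $\alpha$. It is $a$-trivial, and its relative dimension is less than $d$. Its very general fibers are Moishezon. They are not uniruled, since they cover a very general fiber of $f$. A finite index subgroup of $K'$ lies in $\Bim(X/X_2)$, so it is virtually solvable by induction. Therefore $K$ is virtually solvable.
\end{proof}

\subsection{Groups with Moishezon Orbits}

We now restate Proposition \ref{solvable} in a form whose hypothesis can be checked on a single fiber. This will allow us to apply Theorems \ref{mmp} and \ref{bb} to one fiber, without constructing minimal models or decompositions in families.

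\begin{cor}\label{orbits}
Let $f:R\to A$ be an algebraic reduction whose very general fiber is not uniruled, and let $K\subseteq\Bim(R/A)$ be countable. Then a very general point $a\in A$ has the following property.

Let $K_0\subseteq K$ be a subgroup. Assume that, for every $\gamma\in K_0$ and very general $x\in R_a$, the points $x$ and $\gamma x$ lie on a common Moishezon subvariety of $R_a$. Then $K_0$ is virtually solvable.
\end{cor}

\begin{proof}
Let $c:R\dashrightarrow C$ be the algebraic coreduction. Since $K$ is countable, a very general point $a$ satisfies the following two conditions.
\begin{enumerate}
\item The conclusion of Theorem \ref{canonical}(4) holds at a very general point of $R_a$.
\item If $\gamma\in K$ and $c\circ\gamma=c$ on $R_a$, then $c\circ\gamma=c$ on $R$.
\end{enumerate}
Any two points of a Moishezon variety lie on a connected compact curve. So (1) and the assumption give $c\circ\gamma=c$ on $R_a$ for all $\gamma\in K_0$. By (2), the same holds on $R$.

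Let $R\to Z$ be a holomorphic model of the Stein factorization of
\[
(c,f):R\dashrightarrow C\times A.
\]
A finite index subgroup of $K_0$ lies in $\Bim(R/Z)$. Since $f$ factors through $Z$, the fibration $R\to Z$ is $a$-trivial. Its very general fiber is bimeromorphic to a subvariety of a very general fiber of $c$, so it is Moishezon. It is not uniruled, since otherwise a very general fiber of $f$ would be uniruled. We conclude by Proposition \ref{solvable}.
\end{proof}

\section{Varieties with Trivial Canonical Class}

In this section, $M$ is a K\"ahler variety with terminal singularities and $K_M\sim_\Q0$. We first describe the action of $\Bim(M)$ on cohomology. We then study its action on the factors in Theorem \ref{bb}.

\subsection{The Action on Cohomology}

Let $\gamma\in\Bim(M)$. Choose resolutions $p_1,p_2:W\to M$ with $p_2=\gamma\circ p_1$. Since $M$ is terminal, the exceptional divisors of $p_i$ are exactly the components of the zero divisor of a nonzero pluricanonical form on $W$. So $p_1$ and $p_2$ have the same exceptional divisors, and $\gamma$ is an isomorphism in codimension one.

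For a resolution $W\to M$, put
\[
H(M)=H^2(W,\Q)\big/\langle\text{classes of exceptional divisors}\rangle.
\]
This is a Hodge structure of weight two, and the image of $H^2(W,\Z)$ is a lattice in it. Neither depends on $W$, and $\Bim(M)$ acts on both. By the negativity lemma \cite[Lemma 1.3]{Wan21}, the natural map $H^2(M,\Q)\to H(M)$ is injective.

The argument for the next lemma is standard; compare \cite{Fuj81} and, in dimension three, \cite{PS21}.

\begin{lem}\label{kernel}
The kernel of the action of $\Bim(M)$ on $H(M)$ is virtually abelian.
\end{lem}

\begin{proof}
Let $\gamma$ lie in the kernel, and let $\omega$ be a K\"ahler class on $M$. Then $p_1^*\omega-p_2^*\omega$ is the class of an exceptional $\R$-divisor $E$. The divisor $-E$ is $p_1$-nef and $E$ is $p_2$-nef, so $E=0$ by the negativity lemma. Hence $p_1$ and $p_2$ contract the same curves. Their fibers are connected Moishezon spaces, so they are connected by curves. Thus $p_1$ and $p_2$ have the same fibers, and $\gamma$ is an automorphism.

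Let $\pi:W\to M$ be a functorial resolution, so that automorphisms of $M$ lift to $W$. There is a K\"ahler class on $W$ of the form $\pi^*\omega-\sum\epsilon_i[E_i]$, where the $E_i$ are the exceptional divisors. A finite index subgroup of the kernel preserves each $E_i$, and so it fixes this class. By \cite{Fuj78,Lie78}, the stabilizer of a K\"ahler class in $\Aut(W)$ has finitely many components. Its identity component is a torus, because $W$ is not uniruled.
\end{proof}

\subsection{Symplectic Varieties}

For smooth hyperk\"ahler manifolds, a more precise form of the following result is due to Oguiso \cite{Ogu08}. We follow his use of the projectivity criterion.

\begin{prop}\label{symplectic}
Let $Y$ be a primitive symplectic variety that is not Moishezon. Then $\Bim(Y)$ is virtually solvable.
\end{prop}

\begin{proof}
Write $\dim Y=2m$. Apply Theorem \ref{mmp} to a resolution of $Y$. On the resulting model, $\sigma^m$ is a nonzero section of a torsion canonical sheaf, so it vanishes nowhere on the smooth locus. The numbers $h^1(\mathcal O)$ and $h^{2,0}$ are unchanged. Hence this model is again primitive symplectic, and we replace $Y$ by it.

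Let $N\subseteq H(Y)$ be the space of rational classes of type $(1,1)$. A multiple of a class in $N$ is the class of a line bundle on a resolution. The double dual of its direct image on $Y$ has an invertible reflexive power. Therefore $N\subseteq H^2(Y,\Q)$.

We claim that $\Bim(Y)$ preserves $q_Y$ on $N$. For $\gamma\in\Bim(Y)$, write $\gamma^*\sigma=\lambda(\gamma)\sigma$. Integrating $(\sigma\bar\sigma)^m$ gives $|\lambda(\gamma)|=1$. So the class
\[
\theta=p_1^*(\sigma\bar\sigma)^{m-1}=p_2^*(\sigma\bar\sigma)^{m-1}
\]
is pulled back from $Y$ by both maps. Let $\beta\in N$ and $\beta'=\gamma^*\beta$. Then $p_2^*\beta-p_1^*\beta'$ is the class of an exceptional divisor. The projection formula, applied to $p_2$ and then to $p_1$, gives
\[
(p_2^*\beta)^2\cdot\theta=p_2^*\beta\cdot p_1^*\beta'\cdot\theta=(p_1^*\beta')^2\cdot\theta.
\]
This proves the claim.

By Theorem \ref{bbf}, $q_Y$ is negative semidefinite on $N$, and its radical $N_0\subseteq N$ has dimension at most one. The group $\Bim(Y)$ preserves lattices in $N_0$ and in the definite space $N/N_0$. Hence a finite index subgroup $G$ acts trivially on both spaces.

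If $\lambda(\gamma)=1$, then $\gamma^*-1$ is an endomorphism of the Hodge structure $H(Y)$ that kills $H^{2,0}$ and $H^{0,2}$. Its image lies in $N$. Thus $G\cap\ker\lambda$ acts trivially on the graded pieces of
\[
0\subseteq N_0\subseteq N\subseteq H(Y).
\]
It follows that the image of $G$ in $\GL(H(Y))$ is solvable. We conclude by Lemma \ref{kernel}.
\end{proof}

\subsection{Lifting to the Decomposition}

\begin{lem}\label{lift}
Let $\widetilde M\to M$ be as in Theorem \ref{bb}, and let $K\subseteq\Bim(M)$. There is a subgroup $\widetilde K\subseteq\Bim(\widetilde M)$, consisting of lifts of elements of $K$, such that:
\begin{enumerate}
\item the homomorphism $\widetilde K\to K$ has finite kernel, and its image has finite index;
\item the action of $\widetilde K$ descends to an affine action on $T$ and to a bimeromorphic action on each $Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\gamma\in K$ is an isomorphism between two open subsets of the smooth locus $M^{sm}$ whose complements have codimension at least two. So $K$ acts on $\pi_1(M^{sm})$ by outer automorphisms. This group is finitely generated, so it has finitely many subgroups of each index. Hence a finite index subgroup of $K$ preserves the conjugacy class of subgroups that defines $\widetilde M$.

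The elements of this subgroup lift to $\widetilde M$. Each lift is meromorphic, because the closure of its graph is a component of the preimage of the graph of $\gamma$. It is an isomorphism in codimension one. The group of all these lifts satisfies (1).

The projection to $T$ is the Albanese map of $\widetilde M$, so the action descends to an affine action on $T$. Put $Y=\prod_iY_i\times\prod_jN_j$. Contraction with the symplectic form or the volume form shows that no factor of $Y$ has a nonzero holomorphic vector field on its smooth locus. So the vector fields on $\widetilde M^{sm}$ span exactly the tangent spaces to the fibers of $\widetilde M\to Y$. The lifts preserve this space of vector fields, and hence the action descends to $Y$.

The reflexive $2$-forms on $Y$ are the forms $\sum c_i\sigma_i$. Those whose rank is not maximal make up the union of the coordinate hyperplanes. Therefore $\Bim(Y)$ permutes these hyperplanes, and so it permutes the lines $\C\sigma_i$. After passing to a finite index subgroup, each line is preserved. The kernel of $\sigma_i$ is the tangent space to the fibers of $Y\to Y_i$, so the action descends to $Y_i$.
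\end{proof}

\subsection{Complex Tori}

The number $2r+2$ comes from the following proposition.

\begin{prop}\label{torus}
Let $\Gamma$ be a lattice of rank $r$ acting by group automorphisms on a complex torus $T$. Assume that no finite index subgroup of $\Gamma$ fixes a nonzero vector in $H_1(T,\Q)$. If $\dim T\le2r+1$, then $T$ is an abelian variety.
\end{prop}

\begin{proof}
We may assume $T\ne0$. Put $V=H_1(T,\Q)$, and let $J$ be the complex structure on $V_\R$. After passing to a finite index subgroup, the Zariski closure $\mathbf H\subseteq\GL(V)$ of the image of $\Gamma$ is connected. It is semisimple by Theorem \ref{margulis}, and it commutes with $J$. Thus $V_\C=W\oplus\overline W$ as representations, where $W=\Lie T$.

By assumption, $W$ has no trivial summand. Each irreducible summand therefore has dimension at least $r+1$. Since $\dim W\le2r+1$, the representation $W$ is irreducible, and so is $\overline W$.

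Let $D=\operatorname{End}_{\mathbf H}(V)$. By Schur's lemma, $D\otimes\C$ is $\C\times\C$ or $M_2(\C)$. Moreover, $J\in D_\R$ and $J^2=-1$. So $D$ is an imaginary quadratic field or a quaternion algebra over $\Q$. In both cases, $V\oplus V$ is a free $D$-module. Hence $T\times T$ is isogenous to a power of
\[
S=D_\R/\mathcal O,
\]
where $\mathcal O\subseteq D$ is an order and the complex structure is left multiplication by $J$. There are three cases.

\textbf{Case 1:} $D_\R=\C$. Then $S$ is an elliptic curve, and we are done.

\textbf{Case 2:} $D_\R=M_2(\R)$. It is classical that $S$ is then an abelian surface, and we recall the argument. Choose $\mu\in D$ with $\tr\mu=0$ and $\det\mu>0$. Put
\[
E(x,y)=\tr(x\mu\bar y),
\]
where $y\mapsto\bar y$ is the quaternion involution. This form is rational and alternating. It is $J$-invariant because $\bar JJ=1$. With $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we have $\bar x=\varepsilon x^t\varepsilon^{-1}$, so
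\[
E(Jx,x)=\tr\bigl((\varepsilon^{-1}J)\,x\,(\mu\varepsilon)\,x^t\bigr).
\]
The matrices $\varepsilon^{-1}J$ and $\mu\varepsilon$ are symmetric with positive determinant, hence definite. Therefore $E$ or $-E$ is a polarization of $S$, and $T$ is an abelian variety.

\textbf{Case 3:} $D_\R=\mathbb H$ is the algebra of Hamilton quaternions. Then $V_\R\cong\mathbb H^k$, where $\dim T=2k$. The Lie algebra of $\mathbf H(\R)$ is contained in $\mathfrak{sl}_k(\mathbb H)$, which has real rank $k-1$. By Theorem \ref{margulis}(4), we have $r\le k-1$. This gives $\dim T\ge2r+2$, so this case does not occur.
\end{proof}

\begin{exm}\label{sharp}
Let $S$ be a two-dimensional torus with $a(S)=0$, and let $A$ be any projective manifold. Put $X=S^{r+1}\times A$. A meromorphic function on $X$ is constant along each factor $S$, so the projection to $A$ is the algebraic reduction. The lattice $\SL_{r+1}(\Z)$ has rank $r$ and acts faithfully on $S^{r+1}=S\otimes_\Z\Z^{r+1}$. Here $\dim X-a(X)=2r+2$. Hence the bounds in Proposition \ref{torus}, Theorem \ref{main} and Theorem \ref{zimmer}(1) are sharp.
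\end{exm}

\section{The Reduction to the Projective Case}

Let $X$ be a compact K\"ahler manifold. After modifications, its algebraic reduction factors through the relative rational quotient:
\[
X\longrightarrow R\longrightarrow A,
\]
where $R$ is a compact K\"ahler manifold. Both fibrations are $a$-trivial. The first is Moishezon, and the second is an algebraic reduction of $R$. We have an exact sequence
\begin{equation}\label{sequence}
1\longrightarrow\Bim(X/R)\longrightarrow\Bim(X/A)\longrightarrow\Bim(R/A).
\end{equation}
A very general fiber $R_a$ is not uniruled, and $\kappa(R_a)\le0$ by Theorem \ref{ueno}. By Theorem \ref{mmp}, it is bimeromorphic to a K\"ahler variety $M$ with terminal singularities and $K_M\sim_\Q0$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=\dim X-a(X)$. We are free to replace $\Gamma$ by a finite index subgroup. So we may assume that $\Gamma$ is torsion-free. By Theorem \ref{margulis}(2), it then embeds in $\Bim(X/A)$, and its intersection with $\Bim(X/R)$ is trivial or has finite index.

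\textbf{Step 1:} Assume that the intersection has finite index. By Proposition \ref{commute}, a lattice of rank $r$ embeds in a linear algebraic group of dimension at most $d$. Theorem \ref{margulis}(3) gives
\[
d\ge r(r+2)>2r+2.
\]
The theorem holds in this case. From now on, we assume that $\Gamma$ embeds in $\Bim(R/A)$.

\textbf{Step 2:} We determine the directions in which $\Gamma$ can move a point of a fiber.

Choose $a\in A$ very general, so that $\Gamma$ acts faithfully on $R_a$ and Corollary \ref{orbits} applies with $K=\Gamma$. Let $M$ be as above, with its cover
\[
\widetilde M=T\times\prod_iY_i\times\prod_jN_j.
\]
Let $\widetilde\Gamma$ be the group given by Lemma \ref{lift}. It has property (T). Let $I$ be the set of indices $i$ for which $Y_i$ is not Moishezon. For $i\in I$, the image of $\widetilde\Gamma$ in $\Bim(Y_i)$ is virtually solvable by Proposition \ref{symplectic}, so it is finite. After passing to a finite index subgroup, we may assume that these images are trivial.

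We may also assume that the image of $\widetilde\Gamma$ in $\GL(H_1(T,\Z))$ is torsion-free and has connected Zariski closure $\mathbf H$. This representation then kills the finite kernel of $\widetilde\Gamma\to\Gamma$, so it is a representation of a lattice of rank $r$. By Theorem \ref{margulis}(3), $\mathbf H$ is semisimple. Write
\[
H_1(T,\Q)=V_0\oplus V_1,
\]
where $V_0$ is the space of $\mathbf H$-invariants and $V_1$ is the sum of the nontrivial irreducible subrepresentations. The complex structure commutes with $\mathbf H$, so $V_1$ defines a subtorus $T_1\subseteq T$, possibly zero.

The group $\widetilde\Gamma$ acts on $T/T_1$ by translations, and hence through a finite group. Passing once more to a finite index subgroup, we may assume that $\widetilde\Gamma$ preserves the general fibers of
\[
g:\widetilde M\longrightarrow (T/T_1)\times\prod_{i\in I}Y_i.
\]
Let $\Gamma_0$ be the image of $\widetilde\Gamma$ in $\Gamma$. It has finite index.

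\textbf{Step 3:} We claim that $T_1$ is not an abelian variety. In particular, it is not zero.

Suppose that it is one. Then every fiber of $g$ is isomorphic to the Moishezon variety
\[
T_1\times\prod_{i\notin I}Y_i\times\prod_jN_j.
\]
Let $\gamma\in\Gamma_0$, with lift $\tilde\gamma\in\widetilde\Gamma$. Let $x\in R_a$ be very general, and let $\tilde x$ be a preimage of $x$ under the generically finite map $\widetilde M\dashrightarrow R_a$. The points $\tilde x$ and $\tilde\gamma\tilde x$ lie in the same fiber of $g$. The meromorphic image of this fiber in $R_a$ is a Moishezon subvariety containing $x$ and $\gamma x$. By Corollary \ref{orbits}, $\Gamma_0$ is virtually solvable. This is impossible, since $\Gamma_0$ is infinite and has property (T).

\textbf{Step 4:} Since $\mathbf H$ is connected, no finite index subgroup of $\Gamma_0$ fixes a nonzero vector of $V_1$. By Step 3 and Proposition \ref{torus},
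\[
d\ge\dim R_a=\dim\widetilde M\ge\dim T_1\ge2r+2.
\]
If $d=2r+2$, then $X\to R$ is bimeromorphic and $\widetilde M=T$. The Galois closure of $T\to M$ is quasi-\'etale over $T$. By purity of the branch locus it is \'etale over $T$, and hence it is a torus. Thus $M$, which is bimeromorphic to $X_a$, is the quotient of a torus by a finite group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zimmer}]
(1) Suppose that the kernel of $\Gamma\to\Bir(A)$ is infinite. By Theorem \ref{margulis}(2), it has finite index. It is then a lattice of rank $r$ with infinite image in $\Bim(X/A)$. This contradicts Theorem \ref{main}.

(2) Assume $\dim X\le r$. By (1), a torsion-free finite index subgroup of $\Gamma$ embeds in $\Bir(A)$. By Theorem \ref{cx}, we get $a(X)\ge r$. Hence $a(X)=\dim X=r$. A compact K\"ahler manifold that is Moishezon is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
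Put $K_2=K\cap\Bim(X/R)$. It satisfies (3) by Proposition \ref{commute}. By \eqref{sequence}, the countable group $K/K_2$ embeds in $\Bim(R_a)=\Bim(M)$ for very general $a$. Let $K_1$ be the kernel of the action of $K$ on $H(M)$. This action preserves a lattice, which gives (1). Lemma \ref{kernel} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tits}]
Let $G\subseteq\Bim(X)$ be a finitely generated group with no non-abelian free subgroup. Then no subquotient of $G$ contains such a subgroup. The image of $G$ in $\Bir(A)$ is finitely generated, so it is virtually solvable by assumption.

The kernel $K=G\cap\Bim(X/A)$ is countable, so Theorem \ref{structure} applies. In characteristic zero, Tits' theorem \cite{Tit72} holds for all linear groups, whether or not they are finitely generated. Hence $K/K_1$, $K_1/K_2$ and $K_2$ are virtually solvable. It follows that $G$ is virtually solvable.

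If $\dim A\le1$, then $\Bir(A)$ is linear or virtually abelian. If $\dim A=2$, then $\Bir(A)$ satisfies the Tits alternative by \cite{Can11}. This proves the last assertion.
\end{proof}

\end{document}
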